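\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\Eig}{\texttt{Eig}[$\pi$]}
\newcommand{\Expand}{\texttt{Expand}[$\pi$]}
\newcommand{\Count}{\texttt{Count}[$\pi$-linear]}
\newcommand{\Cycle}[1]{\texttt{Cycle}$_{#1}$[$\pi$]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Tr}{Tr}

\title{Bessel's Inequality and Linear Quasirandom Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  For each proper partition of $k$, Lenz and Mubayi proved that a spectral gap, an expansion property, a counting property and an upper bound on the number of cycles are equivalent for $k$-uniform hypergraphs. We give a short, self-contained proof of their theorem. The hard implication, from cycles to eigenvalues, follows from one inequality: the homomorphism count of a cycle with $m$ edges is at least the sum of the $m$th powers of the entries of the adjacency tensor, in any choice of orthonormal bases. This is proved by an induction whose step is Bessel's inequality. The proof needs no regularity assumption and applies to cycles of every even length at least four.
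\end{abstract}

\section{Introduction}

The theory of quasirandom graphs, which goes back to Thomason~\cite{Tho} and to Chung, Graham, and Wilson~\cite{CGW}, shows that many features of a dense random graph imply one another. Among them are an even distribution of edges, the expected count of each fixed subgraph, a nearly minimal number of four-cycles, and a small second eigenvalue. This note concerns the extension of these equivalences to hypergraphs by Lenz and Mubayi~\cite{LM1}.

\subsection{Previous Results}

Kohayakawa, Nagle, R\"odl, and Schacht~\cite{KNRS} showed that an even distribution of edges over vertex sets determines the count of every linear hypergraph. Conlon, H\`an, Person, and Schacht~\cite{CHPS} found the corresponding four-cycle. Lenz and Mubayi added a spectral property, based on the eigenvalues of Friedman and Wigderson~\cite{FW}, and obtained such equivalences for every proper partition of $k$.

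To state their theorem we fix some terms. In a \emph{$k$-uniform hypergraph with loops}, the edges are multisets of $k$ vertices. It is \emph{$d$-coregular} if each multiset of $k-1$ vertices lies in exactly $d$ edges. A \emph{homomorphism} from $F$ to $H$ is a map $V(F)\to V(H)$ under which the image of each edge, taken with multiplicity, is an edge. A \emph{labeled copy} is an injective homomorphism. If $F$ has $f$ vertices and $H$ has $n$, then the number $\hom(F,H)$ of homomorphisms differs from the number of labeled copies by $O(n^{f-1})$. The two counts are therefore interchangeable in everything below. A partition $\pi=k_1+\dots+k_t$ of $k$ into positive integers is \emph{proper} if $t\ge2$.

\begin{definition}
  A $k$-uniform hypergraph (without loops) is \emph{$\pi$-linear} if its edges can be listed as $E_1,\dots,E_m$, and each $E_i$ split into parts of sizes $k_1,\dots,k_t$, so that for all $j<i$ the set $E_j\cap E_i$ lies within one part of $E_i$.
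\end{definition}

The cycles $C_{\pi,2r}$ are defined in Section~\ref{sec:cycles}, and the eigenvalues $\lambda_{1,\pi}$ and $\lambda_{2,\pi}$ in Section~\ref{sec:eigenvalues}.

\begin{thm}[Lenz--Mubayi~\cite{LM1}] \label{thm:LM}
  Fix $0<p<1$, an integer $\ell\ge1$, and a proper partition $\pi=k_1+\dots+k_t$ of $k$. For $n\to\infty$, let $H_n$ be an $n$-vertex, $\lfloor pn\rfloor$-coregular, $k$-uniform hypergraph with loops. Then these properties are equivalent.
  \begin{itemize}
    \item \Eig: $\lambda_{1,\pi}(H_n)=(p+o(1))n^{k/2}$ and $\lambda_{2,\pi}(H_n)=o(n^{k/2})$.
    \item \Expand: Uniformly over all families $S_i\subseteq\binom{V(H_n)}{k_i}$,
      \[ e(S_1,\dots,S_t)=p|S_1|\cdots|S_t|+o(n^k), \]
      where the left side counts the members of $S_1\times\dots\times S_t$ whose union is an edge.
    \item \Count: Each fixed $\pi$-linear $F$ with $f$ vertices and $m$ edges has $(p^m+o(1))n^f$ labeled copies in $H_n$.
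    \item \Cycle{4} and \Cycle{4\ell}. Here \Cycle{2r} says that $C=C_{\pi,2r}$ has at most $(p^{|E(C)|}+o(1))n^{|V(C)|}$ labeled copies in $H_n$.
  \end{itemize}
  Apart from \Cycle{4\ell} $\Rightarrow$ \Eig, the implications remain true if coregularity is weakened to
  \begin{equation} \label{eq:density}
    |E(H_n)|\ge p\binom nk+o(n^k).
  \end{equation}
\end{thm}

We take the unions in \Expand{} with multiplicity. The other convention changes $e(S_1,\dots,S_t)$ by only $O(n^{k-1})$.

Most of the work in~\cite{LM1} goes into \Cycle{4\ell} $\Rightarrow$ \Eig. The authors define iterated powers of multilinear maps, identify the partial cycles that these powers count, and apply the Perron--Frobenius theorem to the resulting matrix. A second paper~\cite{LM2} removes coregularity by adding a stability argument for the top eigenvector.

Several parts of the theorem have since been proved in other ways. Towsner~\cite{Tow} generalized the equivalences among expansion, counting and four-cycles by analytic methods. Aigner-Horev, Conlon, H\`an, Person, and Schacht~\cite{ACHPS} gave short combinatorial proofs of his main equivalences, but they omit, as technical, the proof that few four-cycles force quasirandomness. Conlon and Lee~\cite{CL} compared cut norms with the norms defined by hypergraphs built from reflections. Recently H\`an~\cite{Han} gave a shorter proof of \Expand{} $\Rightarrow$ \Eig{} for $\pi=1+\dots+1$, valid also for directed hypergraphs. It uses a spectral regularity lemma and does not treat the cycle properties.

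\subsection{Our Results}

We prove Theorem~\ref{thm:LM} from first principles, in the following slightly stronger form.

\begin{thm}[Main Result] \label{thm:main}
  Fix $0<p<1$, an integer $r\ge2$, and a proper partition $\pi$ of $k$, with its parts in any order. For $n\to\infty$, let $H_n$ be an $n$-vertex, $k$-uniform hypergraph with loops satisfying~\eqref{eq:density}. Then \Eig, \Expand, \Count, and \Cycle{2r} are equivalent.
\end{thm}

\begin{remarks} \leavevmode
  \begin{itemize}
    \item In a $\lfloor pn\rfloor$-coregular hypergraph, exactly $\lfloor pn\rfloor n^{k-1}$ ordered $k$-tuples form edges, so~\eqref{eq:density} holds. Thus the cases $r=2$ and $r=2\ell$ give all of Theorem~\ref{thm:LM}, together with the main theorem of~\cite{LM2}. The proof applies unchanged when $n$ runs through a subsequence of the integers.

    \item The new ingredient is Lemma~\ref{lem:bessel}. Its proof uses the squaring operation of~\cite{LM1}, which is the algebraic form of the doubling in~\cite{CHPS}. Where~\cite{LM1} follows one test vector through this operation by Cauchy--Schwarz, we follow a whole orthonormal system by Bessel's inequality. The density and the deviation from it then appear as separate terms of a single sum. As a result we need no analysis of a top eigenvector and no regularity lemma.

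    \item The arguments of Sections~\ref{sec:expand} and~\ref{sec:count} are standard. They are the mixing lemma of~\cite{FW,LM1} and the edge-deletion argument of~\cite{KNRS,LM1}, which we run on ordered tuples as in~\cite{ACHPS}.
  \end{itemize}
\end{remarks}

Section~\ref{sec:cycles} describes the cycles and observes that \Count{} $\Rightarrow$ \Cycle{2r}. Section~\ref{sec:eigenvalues} defines the eigenvalues. Sections~\ref{sec:expand}, \ref{sec:count}, and~\ref{sec:cycletoeig} prove the three implications that close the chain. Throughout, $H=H_n$ and $V=V(H)$.

\section{Hypergraph Cycles} \label{sec:cycles}

Fix $r\ge2$. We describe the cycle through the graph that records which of its hyperedges meet.

\begin{definition}
  Let $G_2$ be the graph cycle of length $2r$, with edges colored $1$ and $2$ alternately. For $t\ge3$, form $G_t$ from two disjoint copies of $G_{t-1}$ by joining each vertex to its twin with an edge of color $t$.

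  Given $\pi=k_1+\dots+k_t$, assign to each edge of $G_t$ of color $i$ its own \emph{block} of $k_i$ new vertices. The \emph{cycle} $C_{\pi,2r}$ has one hyperedge for each vertex $v$ of $G_t$, namely the union of the blocks of the edges at $v$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vertex/.style={circle,fill=black,inner sep=1.6pt}]
  \foreach \i in {0,...,5}{
    \node[vertex] (a\i) at (60*\i:0.8) {};
    \node[vertex] (b\i) at (60*\i:1.6) {};
    \draw[thick,dotted] (a\i) -- (b\i);
  }
  \foreach \i/\j in {0/1,2/3,4/5}{\draw[thick] (a\i) -- (a\j) (b\i) -- (b\j);}
  \foreach \i/\j in {1/2,3/4,5/0}{\draw[thick,dashed] (a\i) -- (a\j) (b\i) -- (b\j);}
\end{tikzpicture}
\caption{$G_3$ for $r=3$. Colors $1$, $2$, $3$ are solid, dashed, dotted.}
\end{figure}

The graph $G_t$ has $m=r2^{t-1}$ vertices, and each vertex meets exactly one edge of each color. Hence $C_{\pi,2r}$ is $k$-uniform, with $m$ hyperedges and $km/2$ vertices. Since $G_t$ is simple, two hyperedges are either disjoint or meet in exactly one block. So $C_{\pi,2r}$ is $\pi$-linear, and \Count{} $\Rightarrow$ \Cycle{2r}.

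\begin{remarks} \leavevmode
  \begin{itemize}
    \item These are the cycles of~\cite{LM1}, which are built there by gluing $r$ \emph{steps} in a ring. A step has one hyperedge for each string $(w,\epsilon)\in\{0,1\}^{t-2}\times\{0,1\}$. Two hyperedges whose strings differ only in bit $j$ share a block of size $k_{j+1}$, and each hyperedge has one further block, of size $k_1$. The gluing identifies this further block of $(w,1)$ with that of $(w,0)$ in the next step. Rename hyperedge $(w,\epsilon)$ of the $i$th step as $(2i+\epsilon,w)\in\mathbb{Z}_{2r}\times\{0,1\}^{t-2}$. This gives our definition, with the parts in the order $k_1,k_t,k_2,\dots,k_{t-1}$.

    \item For $r\ge3$ the isomorphism type of the cycle can depend on the order of the parts, contrary to a statement in~\cite[Section~2]{LM1}. In $G_3$ an edge of color $3$ lies in two four-cycles and every other edge lies in one, so the orders $(1,1,2)$ and $(2,1,1)$ give different hypergraphs. This causes no difficulty, because Theorem~\ref{thm:main} holds for each order.
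  \end{itemize}
\end{remarks}

\section{Hypergraph Eigenvalues} \label{sec:eigenvalues}

An \emph{array} is a function $M:X_1\times\dots\times X_t\to\R$, where the $X_i$ are finite sets. We give $\R^{X_i}$ the standard inner product, and for $u_i\in\R^{X_i}$ we put
\[
  M[u_1,\dots,u_t]=\sum_{x_1,\dots,x_t}M(x_1,\dots,x_t)\,u_1(x_1)\cdots u_t(x_t).
\]
The \emph{spectral norm} $\norm M$ is the maximum of $|M[u_1,\dots,u_t]|$ over unit vectors $u_1,\dots,u_t$.

\begin{definition}[\cite{FW,LM1}]
  Take $X_i=V^{k_i}$, so that $X_1\times\dots\times X_t=V^k$. Let $T(x)=1$ if the entries of $x\in V^k$ form an edge of $H$, and let $T(x)=0$ otherwise. Let $J$ be the all-ones array and let $q=k!|E(H)|/n^k$. Then
  \[
    \lambda_{1,\pi}(H)=\norm T \qquad\text{and}\qquad \lambda_{2,\pi}(H)=\norm{T-qJ}.
  \]
\end{definition}

The form $T[\,\cdot\,]$ is the map called $\tau_{\vec\pi}$ in~\cite{LM1}. Writing $\one_U$ for the indicator vector of a set $U$, we have $J[u_1,\dots,u_t]=\prod_i\langle u_i,\one_{X_i}\rangle$, so $\norm J=n^{k/2}$.

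\begin{lemma} \label{lem:eig}
  \Eig{} holds if and only if $q=p+o(1)$ and $\norm{T-pJ}=o(n^{k/2})$.
\end{lemma}

\begin{proof}
  By the triangle inequality, $|\lambda_{1,\pi}-qn^{k/2}|\le\lambda_{2,\pi}$. So \Eig{} says exactly that $q=p+o(1)$ and $\lambda_{2,\pi}=o(n^{k/2})$. Finally, $\lambda_{2,\pi}$ and $\norm{T-pJ}$ differ by at most $|q-p|n^{k/2}$.
\end{proof}

\section{\Eig{} $\Rightarrow$ \Expand} \label{sec:expand}

\begin{proof}[Proof that {\Eig} $\Rightarrow$ {\Expand}]
  Given $S_1,\dots,S_t$, let $U_i\subseteq X_i$ consist of one ordering of each member of $S_i$. Then
  \begin{equation} \label{eq:mixing}
    e(S_1,\dots,S_t)-p|S_1|\cdots|S_t|=(T-pJ)[\one_{U_1},\dots,\one_{U_t}].
  \end{equation}
  Since $\norm{\one_{U_i}}\le n^{k_i/2}$, the right side has absolute value at most $\norm{T-pJ}\,n^{k/2}$. This is $o(n^k)$ by Lemma~\ref{lem:eig}.
\end{proof}

\section{\Expand{} $\Rightarrow$ \Count} \label{sec:count}

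\begin{proof}[Proof that {\Expand} $\Rightarrow$ {\Count}]
  We first claim that, uniformly over all $U_i\subseteq X_i$,
  \begin{equation} \label{eq:tuples}
    (T-pJ)[\one_{U_1},\dots,\one_{U_t}]=o(n^k).
  \end{equation}
  Removing from each $U_i$ the tuples with a repeated entry changes the left side by $O(n^{k-1})$. Order $V$ linearly, and split the rest of $U_i$ into $k_i!$ classes according to the relative order of the entries. A class contains at most one ordering of any set. The left side thus becomes a sum of $\prod_i k_i!$ terms of the form~\eqref{eq:mixing}, and each is $o(n^k)$ by \Expand.

  Now let $F$ be $\pi$-linear, with $f$ vertices and with edges $E_1,\dots,E_m$ listed as in the definition. We show that $\hom(F,H)=(p^m+o(1))n^f$ by induction on $m$, the case $m=0$ being trivial. Deleting $E_m$ but keeping its vertices leaves a $\pi$-linear hypergraph $F'$, and
  \[
    \hom(F,H)-p\hom(F',H)=\sum_{\alpha:V(F)\to V}\big(T(\alpha(E_m))-p\big)\prod_{j<m}T(\alpha(E_j)).
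  \]
  Fix $\alpha$ outside $E_m$, in one of $n^{f-k}$ ways. What remains of $\alpha$ is a point $(x_1,\dots,x_t)$, where $x_i\in X_i$ lists the images of the $i$th part of $E_m$. Each factor $T(\alpha(E_j))$ with $j<m$ is $0/1$-valued and depends on at most one $x_i$. So their product is $\one_{U_1}(x_1)\cdots\one_{U_t}(x_t)$ for some sets $U_i$, and the sum over $(x_1,\dots,x_t)$ is $o(n^k)$ by~\eqref{eq:tuples}. Hence $\hom(F,H)=p\hom(F',H)+o(n^f)$, which completes the induction.
\end{proof}

\section{\Cycle{2r} $\Rightarrow$ \Eig} \label{sec:cycletoeig}

For graphs, the trace argument of~\cite{CGW} can be phrased as follows. If $M$ is the adjacency matrix, then a classical inequality says that $\Tr M^4$ is at least the sum of the fourth powers of the entries of $M$ in any orthonormal basis. Take the first basis vector to be constant. The corner entry is then the average degree, which is at least $pn-o(n)$. This entry alone uses up the allowance $p^4n^4$, so all the others are $o(n)$. Section~\ref{sub:sums} extends the inequality to arrays, and Section~\ref{sub:gap} repeats the deduction.

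\subsection{Cycle sums of arrays} \label{sub:sums}

\begin{definition}
  Let $M$ be an array on $X_1\times\dots\times X_t$, where $t\ge2$. A \emph{labeling} $\phi$ of $G_t$ gives each edge of color $i$ a label in $X_i$. Let $\phi(v)\in X_1\times\dots\times X_t$ list the labels of the edges at the vertex $v$. The \emph{cycle sum} of $M$ is
  \[
    N(M)=\sum_\phi\ \prod_{v\in V(G_t)}M(\phi(v)).
  \]
\end{definition}

When $X_i=V^{k_i}$, a labeling is the same thing as a map from the vertices of $C_{\pi,2r}$ to $V$. Therefore $N(T)=\hom(C_{\pi,2r},H)$.

\begin{lemma} \label{lem:bessel}
  Let $t\ge2$ and $m=r2^{t-1}$. For every array $M$ on $X_1\times\dots\times X_t$ and all orthonormal sets $B_i\subseteq\R^{X_i}$,
  \[
    \sum_{b_1\in B_1,\dots,b_t\in B_t}M[b_1,\dots,b_t]^m\le N(M).
  \]
\end{lemma}

\begin{proof}
  We use induction on $t$. Define an array $D$ on $X_1^2\times\dots\times X_{t-1}^2$ by
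  \[
    D\big((x_1,y_1),\dots,(x_{t-1},y_{t-1})\big)=\sum_{z\in X_t}M(x_1,\dots,x_{t-1},z)\,M(y_1,\dots,y_{t-1},z),
  \]
  and write $b\otimes b$ for the vector $(x,y)\mapsto b(x)b(y)$. Fix $b_1,\dots,b_{t-1}$, and let $w\in\R^{X_t}$ be the vector with $M[b_1,\dots,b_{t-1},u]=\langle w,u\rangle$ for all $u$. Expanding the square shows that $\norm w^2=D[b_1\otimes b_1,\dots,b_{t-1}\otimes b_{t-1}]$. By Bessel's inequality,
  \[
    \sum_{b_t\in B_t}\langle w,b_t\rangle^m\le\Big(\sum_{b_t\in B_t}\langle w,b_t\rangle^2\Big)^{m/2}\le\norm w^m.
  \]
  It therefore suffices to prove that
  \begin{equation} \label{eq:step}
    \sum_{b_1\in B_1,\dots,b_{t-1}\in B_{t-1}}D[b_1\otimes b_1,\dots,b_{t-1}\otimes b_{t-1}]^{m/2}\le N(M).
  \end{equation}

  If $t=2$, then $m/2=r$, the matrix $D=MM^{\top}$ is positive semidefinite, and $N(M)=\Tr D^r$. For a unit vector $b$, Jensen's inequality in an eigenbasis of $D$ gives $(b^{\top}Db)^r\le b^{\top}D^rb$. The right sides sum over $b\in B_1$ to at most $\Tr D^r$, which proves~\eqref{eq:step}.

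  Let $t\ge3$. Labeling the two copies of $G_{t-1}$ in $G_t$ amounts to labeling one copy by pairs. The label $z$ on an edge of color $t$ occurs only in the two factors at the ends of that edge, and summing over $z$ turns these into one factor $D$. Hence $N(M)=N(D)$. The sets $\{b\otimes b:b\in B_i\}$ are orthonormal, because $\langle b\otimes b,b'\otimes b'\rangle=\langle b,b'\rangle^2$. So~\eqref{eq:step} is the induction hypothesis for $D$.
\end{proof}

\subsection{From the cycle count to the spectral gap} \label{sub:gap}

Let $\rho$ be the average entry of $T$. Since only $O(n^{k-1})$ multisets of size $k$ have a repeated vertex, $\rho=q+O(1/n)$.

\begin{prop} \label{prop:gap}
  Let $m=r2^{t-1}$ and $\Delta=\hom(C_{\pi,2r},H)-\rho^mn^{km/2}$. Then
  \[
    \Delta\ge0 \qquad\text{and}\qquad \norm{T-\rho J}\le2^t\Delta^{1/m}.
  \]
\end{prop}

\begin{proof}
  Let $u_i\in\R^{X_i}$ be unit vectors, and let $c_i=n^{-k_i/2}\one_{X_i}$ be the constant unit vector. As in~\cite{LM2}, we split $u_i$ into its components along and orthogonal to $c_i$. That is, we choose an orthonormal basis $B_i$ of the span of $c_i$ and $u_i$, with $c_i\in B_i$. Put $B=B_1\times\dots\times B_t$ and $c=(c_1,\dots,c_t)$.

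  We have $T[c]=\rho n^{k/2}$, and $m$ is even. So Lemma~\ref{lem:bessel} gives $\Delta\ge0$, and also $|T[b]|\le\Delta^{1/m}$ for each $b\in B\setminus\{c\}$. For these $b$ we have $J[b]=0$, while $(T-\rho J)[c]=0$. Thus
  \[
    |(T-\rho J)[b]|\le\Delta^{1/m}\qquad\text{for all } b\in B.
  \]
  Expand each $u_i$ in $B_i$. This writes $(T-\rho J)[u_1,\dots,u_t]$ as a linear combination of the $|B|\le2^t$ numbers $(T-\rho J)[b]$, with coefficients in $[-1,1]$. The bound follows.
\end{proof}

\begin{proof}[Proof that {\Cycle{2r}} $\Rightarrow$ {\Eig}]
  By~\eqref{eq:density} we have $\rho\ge p-o(1)$, and by \Cycle{2r},
  \[
    0\le\Delta\le\big(p^m-\rho^m+o(1)\big)n^{km/2}.
  \]
  Hence $\rho=p+o(1)$ and $\Delta=o(n^{km/2})$. It follows that $q=p+o(1)$, and Proposition~\ref{prop:gap} gives
  \[
    \norm{T-pJ}\le2^t\Delta^{1/m}+|\rho-p|n^{k/2}=o(n^{k/2}).
  \]
  By Lemma~\ref{lem:eig}, \Eig{} holds. This completes the proof of Theorem~\ref{thm:main}.
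\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHPS}
E.~Aigner-Horev, D.~Conlon, H.~H\`an, Y.~Person, and M.~Schacht.
Quasirandomness in hypergraphs.
\emph{Electron. J. Combin.}, 25(3):P3.34, 2018.

\bibitem{CGW}
F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson.
Quasi-random graphs.
\emph{Combinatorica}, 9(4):345--362, 1989.

\bibitem{CHPS}
D.~Conlon, H.~H\`an, Y.~Person, and M.~Schacht.
Weak quasi-randomness for uniform hypergraphs.
\emph{Random Structures Algorithms}, 40(1):1--38, 2012.

\bibitem{CL}
D.~Conlon and J.~Lee.
Finite reflection groups and graph norms.
\emph{Adv. Math.}, 315:130--165, 2017.

\bibitem{FW}
J.~Friedman and A.~Wigderson.
On the second eigenvalue of hypergraphs.
\emph{Combinatorica}, 15(1):43--65, 1995.

\bibitem{Han}
H.~H\`an.
Low discrepancy and spectral gap for directed hypergraphs via spectral regularity lemma for tensors.
arXiv:2609.37912, 2026.

\bibitem{KNRS}
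Y.~Kohayakawa, B.~Nagle, V.~R\"odl, and M.~Schacht.
Weak hypergraph regularity and linear hypergraphs.
\emph{J. Combin. Theory Ser. B}, 100(2):151--160, 2010.

\bibitem{LM1}
J.~Lenz and D.~Mubayi.
Eigenvalues and linear quasirandom hypergraphs.
\emph{Forum Math. Sigma}, 3:e2, 2015. arXiv:1208.4863.

\bibitem{LM2}
J.~Lenz and D.~Mubayi.
Eigenvalues of non-regular linear quasirandom hypergraphs.
\emph{Discrete Math.}, 340(2):145--153, 2017. arXiv:1309.3584.

\bibitem{Tho}
A.~Thomason.
Pseudo-random graphs.
\emph{Ann. Discrete Math.}, 33:307--331, 1987.

\bibitem{Tow}
H.~Towsner.
$\sigma$-algebras for quasirandom hypergraphs.
\emph{Random Structures Algorithms}, 50(1):114--139, 2017.

\end{thebibliography}

\end{document}
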